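\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=32mm, left=28mm, right=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\AP}{\mathbf{AP}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
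\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[The regionally proximal relation along polynomials]{A structure theorem for the regionally proximal relation along polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{regionally proximal relation, integral polynomials, pro-nilfactor, quasi-discrete spectrum}
\subjclass[2020]{Primary: 37B05}

\begin{abstract}
Let $C$ consist of $d$ distinct non-constant integral polynomials vanishing at $0$, and let $\RP_C$ be the regionally proximal relation along $C$ of Ye and Yu. We prove that in every minimal system $\RP_C$ contains $\RP^{[d]}$, the regionally proximal relation of order $d$. Hence the relation along $\{p,2p,\ldots,dp\}$ equals $\RP^{[d]}$, and a minimal system with $\RP_C=\Delta$ is a $d$-step pro-nilsystem. This answers a question of Ye and Yu in the negative.

For polynomials with integer coefficients we show that $\RP_C$ is an equivalence relation in every totally minimal system, but not in every minimal system. We also characterize the totally minimal systems with quasi-discrete spectrum of a given order by one polynomial configuration.
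\end{abstract}

\maketitle

\section{Introduction}
This section describes the problem and what we prove about it.

\subsection{The motivation}
Host, Kra and Maass \cite{HKM} introduced the regionally proximal relation of order $d$, denoted by $\RP^{[d]}$. By their work and that of Shao and Ye \cite{SY}, in a minimal system it is an equivalence relation, and the quotient is the maximal $d$-step pro-nilfactor $X_d$. The definition uses cubes with $d$ free parameters. Multiple recurrence, however, is about configurations $p_1(n),\ldots,p_d(n)$ with a single parameter. One would like to know whether the structure theory survives for these much thinner configurations.

Let $C=\{p_1,\ldots,p_d\}$ be distinct non-constant integral polynomials vanishing at $0$. Following Ye and Yu \cite{YY}, we write $(x,y)\in\RP_C(X)$ if for every $\ep>0$ and all neighborhoods $U$ of $x$ and $V$ of $y$ there are $x'\in U$, $y'\in V$ and $n\in\Z$ with
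$$\rho(T^{p_i(n)}x',T^{p_i(n)}y')<\ep,\qquad 1\le i\le d.$$

For $C=\{n,2n,\ldots,dn\}$ this is the relation $\AP^{[d]}$ of Glasner, Huang, Shao and Ye \cite{GHSY}, who asked whether it is an equivalence relation. The equality $\AP^{[d]}=\RP^{[d]}$ was proved in \cite{GHSWY} for minimal systems that are open extensions of their maximal distal factors. \'Alvarez \cite{Al} showed that in any minimal system the two relations contain the same $T\times T$-minimal pairs. For general polynomials the closest result is the following one from \cite{YY}.

\medskip
\noindent{\bf Theorem YY:} {\it If $(X,T)$ is minimal and $\RP_C(X)=\Delta$, then $X$ is an almost one to one extension of $X_k$, for some $k$ depending on $C$.}
\medskip

Ye and Yu also asked whether some minimal system that is not equicontinuous has $\RP_{\{n^2\}}=\Delta$. They expected that one exists.

The almost one to one extension in Theorem YY comes from the saturation theorems \cite{GHSWY,Qiu,HSY,YY}, which describe only generic points. For nonlinear polynomials there is a real obstacle to going further. For example, the squares are nowhere dense in the profinite integers $\Zh$. So if $\Zh$ is a factor of $X$, the points $T^{n^2}x$ may all lie over one nowhere dense set, about which the saturation theorems say nothing.

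\subsection{Main results}
Our first theorem applies to all pairs in all minimal systems.

\medskip
\noindent{\bf Theorem A:} {\it Let $(X,T)$ be a minimal system and let $C$ consist of $d$ distinct non-constant integral polynomials vanishing at $0$. Then}
$$\RP^{[d]}(X)\subset\RP_C(X).$$

\begin{cor}\label{cor}
Let $(X,T)$ and $C$ be as in Theorem A.
\begin{enumerate}
\item If $C=\{p,2p,\ldots,dp\}$, then $\RP_C(X)=\RP^{[d]}(X)$.
\item A factor of $X$ that identifies all pairs of $\RP_C(X)$ is a $d$-step pro-nilsystem. In particular, if $\RP_C(X)=\Delta$ then $X$ is a $d$-step pro-nilsystem.
\end{enumerate}
\end{cor}

Part (1) says that any non-constant polynomial can replace the $d$ parameters in the definition of $\RP^{[d]}$. It shows that the order $d$ in Theorem A is sharp, and the case $p(n)=n$ is $\AP^{[d]}=\RP^{[d]}$. Part (2) removes both the almost one to one extension and the dependence on the degrees from Theorem YY. It also shows that the system sought by Ye and Yu does not exist. (That particular fact has a direct proof: triviality of $\RP_{\{n^2\}}$ makes the maps $T^{-n^2}$ equicontinuous, and every positive integer is a sum of four squares.)

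The second theorem decides whether the theorem of Shao and Ye extends to polynomials.

\medskip
\noindent{\bf Theorem B:} {\it Let $C$ be as in Theorem A, with integer coefficients.
\begin{enumerate}
\item If $(X,T)$ is totally minimal, then $\RP_C(X)$ is a closed invariant equivalence relation and $X/\RP_C(X)$ is a $d$-step pro-nilsystem. Moreover, $\RP_C(X)$ is the preimage of $\RP_C(X_\infty)$, where $X_\infty$ is the maximal $\infty$-step pro-nilfactor.
\item There are such a family $C$ and a minimal nilsystem on which $\RP_C$ is not transitive.
\end{enumerate}}
\medskip

Polynomial configurations can also single out systems inside the class of pro-nilsystems. Put $\T=\R/\Z$. A totally minimal system has {\it quasi-discrete spectrum of order at most $k$} if its points are separated by the continuous maps $f:X\to\T$ with $(T-1)^{k+1}f=0$, where $Tf=f\circ T$. These are the systems of Hahn and Parry \cite{HP}, which generate polynomial phases of degree at most $k$.

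\medskip
\noindent{\bf Theorem C:} {\it For every $k\in\N$ there is an explicit family $C_k=\{p_1,\ldots,p_{k+1}\}$ such that the following are equivalent for a totally minimal system $(X,T)$.
\begin{enumerate}
\item $(X,T)$ has quasi-discrete spectrum of order at most $k$.
\item There is a continuous map $\Psi$ from a closed subset of $X^{k+1}$ to $X$ such that $x=\Psi(T^{p_1(n)}x,\ldots,T^{p_{k+1}(n)}x)$ for all $x\in X$ and $n\in\Z$.
\end{enumerate}
One can take $C_2=\{n,2n,n^2\}$.}
\medskip

The case $k=2$ is a topological counterpart of the theorem of Frantzikinakis \cite{Fr} that the two-step affine factor is characteristic for $\{n,2n,n^2\}$.

To prove Theorem A we first find the required configuration in $X_\infty$, by a Lie algebra computation. The main step is then to move its coordinates, one at a time, into the region where the saturation theorem applies. Each move must keep the other coordinates in certain thin subsets of $\Zh$, and we achieve this with the Lang--Weil estimate. The use of an auxiliary polynomial of high degree in Lemma \ref{lift} is taken from \cite{YY}. Passing to an affine model and taking commutators of elements that vanish in different coordinates are standard in the study of nilsystems. Theorem B(1) uses the connectedness theorem of Ouyang, Qiu and Ye \cite{OQY}.

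\subsection{Organization of the paper}
Section 2 lists the results we quote. Theorem A and its corollary are proved in Section 3. Section 4 contains the proofs of Theorems B and C, followed by some questions.

\section{Preliminary}
Here we fix notation and state the known theorems on which the proofs rest.

\subsection{Topological dynamical systems}
A {\it system} $(X,T)$ is a compact metric space with metric $\rho$ and a homeomorphism $T$. It is {\it totally minimal} if every $T^k$ with $k\ge1$ is minimal. The relation $\RP_C$ is closed and invariant, and factor maps send it into $\RP_C$.

We use the following facts for actions of arbitrary groups \cite{Au}. A factor map between minimal systems is semi-open, so preimages of dense open sets are dense. It is open if the larger system is distal. A distal system with a dense orbit is minimal. Distality passes to products, subsystems, factors and inverse limits.

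A pair $(x,y)$ belongs to $\RP^{[d]}(X)$ if for every $\ep>0$ there are $x',y'$ within $\ep$ of $x,y$, and integers $n_1,\ldots,n_d$, such that $\rho(T^nx',T^ny')<\ep$ whenever $n$ is a non-empty subsum of $n_1+\cdots+n_d$.

\begin{thm}[\cite{HKM,SY,DDMSY}]\label{RP}
Let $(X,T)$ be minimal. Then $\RP^{[d]}(X)$ is a closed invariant equivalence relation. A factor map from $X$ sends it onto the relation $\RP^{[d]}$ of the factor. A minimal system has trivial $\RP^{[d]}$ if and only if it is an inverse limit of $d$-step nilsystems. The factor $X_\infty=X/\bigcap_d\RP^{[d]}(X)$ is an inverse limit of minimal nilsystems.
\end{thm}

An {\it integral} polynomial is one that takes integer values on $\Z$. Replacing $n$ by $Mn$ can only shrink $\RP_C$. We therefore assume from now on that the $p_i$ have integer coefficients. We put $p_0=0$ and $[d]=\{1,\ldots,d\}$.

\subsection{Nilsystems}
We refer to \cite[Chapters 10--13]{HK} for the following facts. A minimal nilsystem can be written as $Z=G/\Gamma$ with $Tz=az$, where $G$ is generated by its identity component $G^o$ and $a$, and $z_*=e\Gamma$ is any prescribed point. If $Z$ has $Q$ components, then $T^Q$ is minimal on each of them. The system is totally minimal if and only if $Z$ is connected. If $(G_j)$ is the lower central series, then $G/G_{d+1}\Gamma$ is a $d$-step nilsystem. With these presentations, and with $G$ acting faithfully, a factor map between minimal nilsystems is induced by a continuous surjective homomorphism that matches the translating elements.

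\begin{thm}[Leibman \cite{Le}]\label{leib}
Let $G/\Gamma$ be a nilmanifold and $\varphi(t)=a_1^{q_1(t)}\cdots a_k^{q_k(t)}z$ for $t\in\Z^r$, where $a_j\in G$, $z\in G/\Gamma$ and the $q_j$ are integral polynomials.
\begin{enumerate}
\item There are a connected closed subgroup $H$ of $G$ and a finite index subgroup $\Lambda$ of $\Z^r$ such that the image of each coset of $\Lambda$ under $\varphi$ is dense in a closed $H$-orbit.
\item The sequence $\varphi$ is a continuous image of an orbit of a $\Z^r$-action by translations on a nilmanifold.
\end{enumerate}
\end{thm}

We call the Lie algebra $\fh$ of $H$ the {\it Lie algebra of $\varphi$}. The components of $\overline{\varphi(\Z^r)}$ are $H$-orbits and $\Gamma$ is discrete, so $\fh$ can be read off from the tangent space at any point of this closure. This has three consequences.
\begin{itemize}
\item[(L1)] If a curve $\ep\mapsto\exp(\ep v)z'$ lies in $\overline{\varphi(\Z^r)}$, then $v\in\fh$.
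\item[(L2)] A map of nilmanifolds induced by a homomorphism sends $\fh$ onto the Lie algebra of the image sequence.
\item[(L3)] For every $Q\in\N$, the closure of the image of a coset of $Q\Z^r$ is a finite union of $H$-orbits.
\end{itemize}
For (L3), apply the theorem to $t\mapsto(\varphi(t),t\bmod Q)$ and use (L2).

\subsection{Saturation}
Let $(X,T)$ be minimal and let $\pi:X\to X_\infty$ be the factor map. For an open set $U\subset X$, write $U^\flat$ for the interior of $\pi(U)$. Since $\pi$ is semi-open, $\pi(U)\subset\overline{U^\flat}$. We use the saturation theorem of Qiu \cite{Qiu} in the form given in \cite[Theorem 1.1]{GKLMRR}.

\begin{thm}\label{sat}
Let $q_1,\ldots,q_r\in\Z[t]$ have non-constant pairwise differences, and let $U_1,\ldots,U_r\subset X$ be open. If $\bigcap_jT^{-q_j(t)}U_j^\flat\neq\emptyset$ for some $t\in\Z$, then $\bigcap_jT^{-q_j(t)}U_j\ne\emptyset$ for some $t\in\Z$.
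\end{thm}

\section{The proof of Theorem A}
We treat nilsystems first, then their inverse limits, and finally arbitrary minimal systems.

\subsection{Preparation}
We need a bound on the degrees in an identity of the form $\sum_iQ_i(m+p_i(n))=0$. Such identities underlie the Weyl complexity of \cite{BLL}.

\begin{lem}\label{order}
Let $s_1,\ldots,s_r\in\C[n]$ have non-constant pairwise differences. Let $\phi_1,\ldots,\phi_r\in\C[[z]]$ be non-zero, and put $\tau=\min_i\ord\phi_i$. Then
$$F=\sum_{i=1}^r\phi_i(z)e^{s_i(n)z}\in\C[n][[z]]$$
is non-zero, and its order in $z$ is at most $\tau+r-1$.
\end{lem}

\begin{proof}
Let $\delta$ be a positive integer larger than every $\deg s_i$. Give $n^az^t$ the {\it $\delta$-weight} $\delta t-a$, and call the monomials of $F$ of least weight {\it $\delta$-initial}. We show by induction on $r$ that $F\ne0$ and that every $\delta$-initial monomial satisfies
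\begin{equation}\label{ind}
a\le\delta(r-1),\qquad t\le\tau+r-1.
\end{equation}
For $r=1$ the only $\delta$-initial monomial is $z^\tau$.

Let $r\ge2$. Multiplying by $e^{-s_1z}$ does not change the $\delta$-initial monomials, so we may assume $s_1=0$. Put $\eta=\max_i\deg s_i$, so that $1\le\eta<\delta$, and put $u=n^\eta z$. Group the indices by the coefficient $\lambda$ of $n^\eta$ in $s_i$. Then $F=\sum_\lambda e^{\lambda u}F_\lambda$, where $F_\lambda$ is a sum of the same kind with $r_\lambda<r$ terms and with exponents of degree less than $\eta$.

Let $w$ be the least $\eta$-weight occurring in the $F_\lambda$. Put $t_0=\lceil w/\eta\rceil$ and $a_0=\eta t_0-w$. The part of $F_\lambda$ of weight $w$ is $n^{a_0}z^{t_0}P_\lambda(u)$ for a polynomial $P_\lambda$. Let $L$ be the set of $\lambda$ with $P_\lambda\neq0$. By induction,
\begin{equation}\label{ind2}
a_0+\eta\deg P_\lambda\le\eta(r_\lambda-1)\qquad(\lambda\in L).
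\end{equation}
The function $\sum_{\lambda\in L}P_\lambda(u)e^{\lambda u}$ is a non-zero solution of a constant coefficient differential equation of order $\sum_{L}(\deg P_\lambda+1)$. So its order of vanishing $j$ at $0$ satisfies
$$j\le\sum_{\lambda\in L}(\deg P_\lambda+1)-1.$$
Hence $F$ has the $\eta$-initial monomial $n^az^t$ with $a=a_0+\eta j$ and $t=t_0+j$. By (\ref{ind2}), $a\le\eta(r-1)$.

To bound $t$, let $\mu$ be a group containing an index with $\ord\phi_i=\tau$. If $\mu\in L$, induction gives $t_0+\deg P_\mu\le\tau+r_\mu-1$, and so $t\le\tau+r-1$. If $\mu\notin L$, take an $\eta$-initial monomial $n^{a'}z^{t'}$ of $F_\mu$. Then $\eta t'>w$, so $t_0\le t'\le\tau+r_\mu-1$. Since $j\le r-r_\mu-1$, again $t\le\tau+r-1$.

Finally, a $\delta$-initial monomial $n^{a''}z^{t''}$ of $F$ satisfies
$$\delta t''-a''\le\delta t-a,\qquad\eta t''-a''\ge\eta t-a.$$
These give $t''\le t$ and $a''\le a$, which proves (\ref{ind}).
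\end{proof}

\begin{lem}\label{span}
Let $y(s)=\sum_js^jy_j$ be a polynomial with values in a complex vector space $V$. Let $\mathcal V$ be a subspace of $V^{d+1}$ that contains $(y(m+p_i(n)))_{0\le i\le d}$ for all $(m,n)$ in a finite index subgroup $\Lambda$ of $\Z^2$. Let $I\subset[d]$. Suppose that $t\ge|I|$, or that $t\ge1$ and the $p_i$ with $i\in I$ are linearly independent. Then $\mathcal V$ contains a vector $v$ with $v_0=y_t$ and $v_i=0$ for all $i\in I$.
\end{lem}

\begin{proof}
Suppose that polynomials $Q_i\in\C[s]$, not all zero, satisfy
$$\sum_{i\in I\cup\{0\}}Q_i(m+p_i(n))=0$$
on $\Lambda$, and hence identically. Let $k$ be their largest degree. Write $Q_i=\phi_i(d/ds)s^k$, where $\min_i\ord\phi_i=0$. The identity says that $\sum_i\phi_i(z)e^{p_i(n)z}$ has order greater than $k$. Thus $k<|I|$ by Lemma \ref{order}. If the $p_i$ with $i\in I$ are linearly independent, comparing the coefficients of $m^k$ and $m^{k-1}$ shows that $k=0$. In both cases the coefficient of $s^t$ in $Q_0$ vanishes.

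By linear duality there is a finitely supported $c:\Lambda\to\C$ with the following property. For every $Q$ of degree at most $\max(t,\deg y)$, the sum $\sum c(m,n)Q(m)$ is the coefficient of $s^t$ in $Q$, and $\sum c(m,n)Q(m+p_i(n))=0$ for $i\in I$. Take $v=\sum c(m,n)(y(m+p_i(n)))_i$.
\end{proof}

\subsection{The case of nilsystems}
Let $Z=G/\Gamma$ be a minimal nilsystem, presented as in Section 2. Let $\fg$ be the Lie algebra of $G$, and let $D=\log\Ad(a)$, a nilpotent derivation of $\fg$. Let $\fg^{(j)}$ be the span of all iterated brackets of one or more elements $D^{t_l}v_l$, with $v_l\in\fg$ and $\sum_l(t_l+1)\ge j$. Then
$$\fg^{(1)}=\fg,\qquad[\fg,\fg^{(j)}]+D\fg^{(j)}\subset\fg^{(j+1)}.$$
Since $G$ is generated by $G^o$ and $a$, it follows that $G_j\subset\exp\fg^{(j)}$ for $j\ge2$. So Theorem \ref{RP}, applied to the factor $G/G_{d+1}\Gamma$, gives
\begin{equation}\label{RPnil}
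(z,z')\in\RP^{[d]}(Z)\quad\Longrightarrow\quad z'=\exp(v)z\ \text{ for some }v\in\fg^{(d+1)}.
\end{equation}

Put $\varphi(m,n)=(T^{m+p_i(n)}z_*)_{0\le i\le d}$. Let $\fh\subset\fg^{d+1}$ be the Lie algebra of $\varphi$. Let $\widetilde\fh\subset\fg^{d+1}\times\fg^{d+1}$ be the Lie algebra of the doubled sequence
$$(m,m',n)\mapsto(\varphi(m,n),\varphi(m',n)).$$
Put $\fm=\{v:(0,v)\in\widetilde\fh\}$. The closure of the doubled sequence contains $((T^{p_i(n)}z)_i,(T^{p_i(n)}z')_i)$ for all $z,z'\in Z$ and $n\in\Z$. It also contains the diagonal copy of $\overline{\varphi(\Z^2)}$. Hence (L1) and (L2) give
\begin{equation}\label{basic}
(e^{(m+p_i(n))D}v)_{0\le i\le d}\in\fm\subset\fh\quad(v\in\fg),\qquad(v,v)\in\widetilde\fh\quad(v\in\fh).
\end{equation}
In particular $\fh$ and $\fm$ contain the diagonal copy of $\fg$, and $[\fh,\fm]\subset\fm$. For $I\subset[d]$ define
$$\fh[I]=\{v_0:\ v\in\fh,\ v_i=0\text{ for all }i\in I\},$$
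and define $\fm[I]$ in the same way. Then
\begin{equation}\label{comm}
[\fh[I],\fh[I']]\subset\fh[I\cup I'],\qquad[\fh[I],\fm[I']]\subset\fm[I\cup I'].
\end{equation}

\begin{prop}\label{lie}
Let $I\subset[d]$ be non-empty.
\begin{enumerate}
\item $\fg^{(|I|)}\subset\fh[I]$. If the $p_i$ with $i\in I$ are linearly independent, then $\fh[I]=\fg$.
\item $(v,0,\ldots,0)\in\fm$ for every $v\in\fg^{(d+1)}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $Q$ be the number of components of $Z$. Write the component of $z_*$ as $\widehat G/\widehat\Gamma$, where $\widehat G$ is the universal cover of $G^o$. The lattice $\widehat\Gamma$ gives $\fg$ a rational structure.

Write $a^Q=b\gamma$ with $b\in G^o$ and $\gamma\in\Gamma$, and lift $b$ to $\widehat G$. The derivation $D_0=\frac1Q\log\Ad(\gamma)$ is rational, and $\fg'=\R D_0\ltimes\fg$ is a nilpotent Lie algebra. In its simply connected group, define $\xi=D_0+\beta$, with $\beta\in\fg$, by $e^{Q\xi}=be^{QD_0}$. Then $\ad\xi=D$ on $\fg$. The ideal $[\fg',\fg']=\fg^{(2)}$ is rational. Moreover,
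$$T^sz_*=g(s)z_*\quad(s\in Q\Z),\qquad\text{where }g(s)=e^{s\xi}e^{-sD_0}\in\widehat G.$$

For $(m,n)$ in a suitable finite index subgroup of $Q\Z^2$, Theorem \ref{leib} gives
$$(g(m+p_i(n)))_i\in\exp(\fh)\,\widehat\Gamma^{d+1}.$$
The orbit of the base point under $\exp\fh$ is closed, so $\fh$ is rational. Let $\sigma\in\Aut(\C)$ be a field automorphism. It acts on $\fg'_\C$ through the rational structure, and so on the corresponding group. It fixes $D_0$ and $\widehat\Gamma$, and it preserves $\fh_\C$. Put
$$E(s)=g(s)\,\sigma(g(s))^{-1}=e^{s\xi}e^{-s\sigma\xi}.$$
The lattice factor cancels, so $(E(m+p_i(n)))_i\in\exp\fh_\C$. Write $\log E(s)=\sum_{t\ge1}s^ty_t^\sigma$. Lemma \ref{span} shows that $y_t^\sigma\in\fh[I']_\C$ when $t\ge|I'|$, and for all $t\geq1$ when the $p_i$ with $i\in I'$ are linearly independent.

Let $\ff^{(j)}$ be the complex span of the iterated brackets of elements $y_{t_l}^{\sigma_l}$ with $\sum_lt_l\ge j$. For such a bracket with $j=|I|$, split $I$ into parts of sizes at most $t_l$ and apply (\ref{comm}). This gives $\ff^{(|I|)}\subset\fh[I]_\C$. In the independent case we get $\ff^{(1)}\subset\fh[I]_\C$. It remains to prove that $\fg^{(j)}\subset\ff^{(j)}$.

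We have $e^{u\xi}E(s)e^{-u\xi}=E(s+u)E(u)^{-1}$. Taking logarithms and comparing the coefficients of $us^t$ gives $Dy_t^\sigma\in\ff^{(t+1)}$. Thus $D\ff^{(j)}\subset\ff^{(j+1)}$, and it suffices to show that $\ff^{(1)}=\fg_\C$.

The elements $y_1^\sigma=\beta-\sigma\beta$ span an $\Aut(\C)$-invariant, hence rational, subspace of $\fg_\C/\fg^{(2)}_\C$. Suppose that this subspace is proper. Then there is a non-zero rational functional $\chi$ on $\fg/\fg^{(2)}$ with $\chi(\beta)=\sigma\chi(\beta)$ for all $\sigma$, that is, with $\chi(\beta)\in\Q$. After scaling, $\chi\circ\log$ induces a non-constant continuous map $\widehat G/\widehat\Gamma\to\T$. Its value at $T^sz_*$ is $s\chi(\beta)$ for $s\in Q\Z$. So it takes finitely many values on a dense subset of a connected space, which is impossible.

Hence the subalgebra $\C\xi+\ff^{(1)}$ maps onto the abelianization of the nilpotent algebra $\fg'_\C$. It therefore equals $\fg'_\C$, and $\ff^{(1)}=\fg_\C$.

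(2) By (\ref{basic}) and Lemma \ref{span} with $y(s)=e^{sD}v$, we have $D^t\fg\subset\fm[I']$ whenever $t\ge|I'|$. Consider a bracket of $D^{t_0}v_0,\ldots,D^{t_r}v_r$ with $\sum_l(t_l+1)\ge d+1$. Split $[d]$ into parts, possibly empty, with $|I_0|\le t_0$ and $|I_l|\le t_l+1$ for $l\ge1$. Then $D^{t_0}v_0\in\fm[I_0]$, and $D^{t_l}v_l\in\fh[I_l]$ by (1). By (\ref{comm}) the bracket lies in $\fm[I_0\cup\dots\cup I_r]$, as required.
\end{proof}

\subsection{Inverse limits}
Let $Z=\varprojlim Z_J$ be an inverse limit of minimal nilsystems, and fix $z_*\in Z$. We use the notation of the last subsection for $Z_J$, with a subscript $J$. The components of $Z$ are the inverse limits of components of the $Z_J$.

Define $\varphi$ on $Z$ by the same formula as before. Let $Y\subset Z^{d+1}\times Z^{d+1}\times\Zh$ be the closure of
$$\{(\varphi(m,n),\varphi(m',n),n):\ m,m',n\in\Z\}.$$
We write its points as $\omega=(z_0,\ldots,z_d;z_0',\ldots,z_d';\nu)$. We call $\omega$ a {\it witness} for $(z_0,z_0')$ if $z_i=z_i'$ for all $i\in[d]$. By compactness, $\RP_C(Z)$ is the set of pairs that have a witness.

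\begin{lem}\label{Y}
The set $Y$ has the following properties.
\begin{enumerate}
\item For all $0\le i,j\le d$, the map $Y\to Z\times Z\times\Zh$, $\omega\mapsto(z_i,z_j',\nu)$, is open.
\item If $(z_*,\zeta)\in\RP^{[d]}(Z)$, then for every $\nu\in\Zh$ the pair $(z_*,\zeta)$ has a witness with last coordinate $\nu$.
\item Let $\omega$ be a witness. For $i\in[d]$, let $O_i$ be a dense relatively open subset of the component of $Z$ containing $z_i$. Then there is a witness with the same $z_0,z_0',\nu$ whose $i$-th coordinate lies in $O_i$ for every $i\in[d]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Use $(m+p_i(n),m'+p_j(n),n)$ as new coordinates on $\Z^3$. Regard the sequence defining $Y$ as a point of $Y^{\Z^3}$, and let $\Omega$ be its orbit closure under the shift. By Theorem \ref{leib}(2), applied in each $Z_J$, the $\Z^3$-system $\Omega$ is distal, and hence minimal. Evaluation at $0$ maps $\Omega$ continuously onto $Y$. Its composition with the map in (1) is a factor map onto the product action of $\Z^3$ on $Z\times Z\times\Zh$. This composition is open, so the map in (1) is open.

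For the other two parts, let $Y_J$ be the image of $Y$ at level $J$. A point belongs to $Y$ if and only if all its images belong to the sets $Y_J$. By (L3), each fibre of $Y_J$ over $\Zh$ is invariant under $\exp\widetilde\fh_J$.

(2) Taking $m=m'=0$ and letting $n\to\nu$ gives a witness for $(z_*,z_*)$. Replace its coordinate $z_0'$ by $\zeta$. By (\ref{RPnil}) and Proposition \ref{lie}(2), every image of the new point lies in $Y_J$.

(3) Put $\fh_J^0=\{v\in\fh_J:v_0=0\}$. By (L2), $\fh_{J+1}$ maps onto $\fh_J$. Subtracting diagonal elements shows that $\fh^0_{J+1}$ maps onto $\fh_J^0$. Also, Proposition \ref{lie}(1) gives $\fh_J[\{i\}]=\fg_J$. Subtracting diagonal elements again, we see that $\fh^0_J$ projects onto $\fg_J$ in each coordinate $i\in[d]$.

Each $v\in\varprojlim\fh_J^0$ defines homeomorphisms $\exp v_i$ of $Z$. Let $\mathcal H$ be the group generated by the tuples $(\exp v_i)_{0\le i\le d}$. Through its $i$-th coordinate, for $i\in[d]$, it acts transitively on each component of each $Z_J$. So it acts minimally on each component of $Z$. By (\ref{basic}), $\mathcal H$ acts on $Y$ by the same transformations on the two copies of $Z^{d+1}$. This action fixes $z_0,z_0',\nu$ and preserves the set of witnesses.

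Let $F$ be a minimal subset of the $\mathcal H$-orbit closure of $\omega$. For $i\in[d]$, the $i$-th coordinate is a factor map from $F$ onto the component containing $O_i$. So the preimage of $O_i$ is open and dense in $F$. Any point in the intersection of these $d$ preimages will do.
\end{proof}

\begin{lem}\label{lift}
Let $(X,T)$ be minimal, let $Z=X_\infty$, and let $U,V,W_1,\ldots,W_d\subset X$ be open. Suppose that some $\omega\in Y$ has $z_0\in U^\flat$, $z_0'\in V^\flat$ and $z_i,z_i'\in W_i^\flat$ for all $i\in[d]$. Then there are $x'\in U$, $y'\in V$ and $t\in\Z$ with $T^{p_i(t)}x',T^{p_i(t)}y'\in W_i$ for all $i\in[d]$.
\end{lem}

\begin{proof}
The conditions on $\omega$ are open, so we may assume that $\omega$ comes from integers $(m,m',n)$. Put $l(t)=(t-n)^N+m'-m$, where $N>\max_i\deg p_i$. Apply Theorem \ref{sat} to the polynomials $p_0,\ldots,p_d,l+p_0,\ldots,l+p_d$ and the sets $U,W_1,\ldots,W_d,V,W_1,\ldots,W_d$. Its hypothesis holds at $t=n$, as the point $T^mz_*$ shows. We obtain an integer $t$ and a point $x'$, and we take $y'=T^{l(t)}x'$.
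\end{proof}

\subsection{An arithmetic lemma}
Write $\Zh=\prod_q\Z_q$, where $q$ runs over the primes. Let $R_q$ be the set of $\nu\in\Z_q$ at which none of the derivatives $p_1',\ldots,p_d'$ vanishes. For $i\in[d]$ define
\begin{align*}
S^1_{i,q}&=p_i(R_q),\\
S^2_{i,q}&=\bigcup_{\nu\in R_q}\{b\in\Z_q:\ b-p_i(\nu)+p_j(\nu)\in S^1_{j,q}\text{ for all }j\in[d]\setminus\{i\}\},\\
S^3_{i,q}&=\Z_q.
\end{align*}
The map $p_i$ is open on $R_q$ by the inverse function theorem. So these sets are open, and $S^1_{i,q}\subset S^2_{i,q}\subset S^3_{i,q}$.

\begin{lem}\label{arith}
There is $q_0$, depending only on $C$, such that the following hold for all primes $q>q_0$.
\begin{enumerate}
\item For all $b,b'\in\Z_q$ there is $\nu\in R_q$ such that $b+p_j(\nu)$ and $b'+p_j(\nu)$ lie in $S^1_{j,q}$ for all $j\in[d]$.
\item For all $i\in[d]$ and $b\in\Z_q$ there is $\nu\in R_q$ such that $b-p_i(\nu)+p_j(\nu)\in S^2_{j,q}$ for all $j\in[d]\setminus\{i\}$.
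\end{enumerate}
\end{lem}

\begin{proof}
Implied constants depend only on $C$. We take $q$ larger than all the degrees, and so large that the $p_i$ and their differences keep their degrees modulo $q$.

An absolutely irreducible affine curve over $\F_q$, of bounded degree and in a space of bounded dimension, has $q+O(\sqrt q)$ points \cite{LW}. Suppose that all its coordinates are non-constant. Then for large $q$ it has a point none of whose coordinates is a root of $p_1'\cdots p_d'$. We call such a point {\it regular}.

(1) Consider the equations
$$p_j(u_j)=b+p_j(t),\qquad p_j(\tilde u_j)=b'+p_j(t)\qquad(j\in[d])$$
over $\F_q$. They define a variety that is finite over the $t$-line. By Hensel's lemma they have a solution in $\F_q((1/t))$ in which $u_j-t$ and $\tilde u_j-t$ lie in $\F_q[[1/t]]$. This solution is the generic point of a component, which has bounded degree by B\'ezout's theorem. The function field of this component embeds in $\F_q((1/t))$, in which $\F_q$ is algebraically closed. So the component is absolutely irreducible, and it has a regular point.

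Lift the coordinate $t$ of this point to $\nu\in R_q$. By Hensel's lemma, $u_j$ and $\tilde u_j$ lift to solutions in $R_q$. This proves (1).

(2) We show that each $S^2_{i,q}$ contains all but $O(1)$ residue classes modulo $q$. This suffices, since then only $O(1)$ residues of $\nu$ are excluded in (2).

Fix $i$ and $b\in\F_q$. For $j\ne i$, put $f_j=b+p_j-p_i$, and let $\Sigma_j\subset\overline\F_q$ be the set of critical values of $p_j$. For all but $O(1)$ values of $b$ we have:
\begin{itemize}
\item[(a)] no critical value of $f_j$ lies in $\Sigma_j$;
\item[(b)] the sets $f_j^{-1}(\Sigma_j)$ are pairwise disjoint.
\end{itemize}
This is clear for (a). If $t$ lies in the sets in (b) for two indices $j\ne l$, then $(p_j-p_l)(t)\in\Sigma_j-\Sigma_l$. This leaves $O(1)$ values of $t$, and then $O(1)$ values of $b$.

Two finite Galois extensions of $\overline\F_q(s)$, of degree prime to $q$ and with disjoint sets of finite branch points, are linearly disjoint. Indeed, their intersection is tame and unramified away from $\infty$, so it is trivial by the Riemann--Hurwitz formula.

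Apply this to the splitting fields of $p_j(u)-s$ and $f_j(t)-s$. By (a), the polynomial $p_j(u)-f_j(t)$ is irreducible over $\overline\F_q(t)$. Its splitting field over $\overline\F_q(t)$ has all its finite branch points in $f_j^{-1}(\Sigma_j)$. By (b), each of these splitting fields is linearly disjoint from the compositum of the others. Hence the curve
$$p_j(u_j)=f_j(t)\qquad(j\in[d]\setminus\{i\}),$$
whose coordinate ring is free over $\F_q[t]$, is absolutely irreducible. Lifting a regular point as in (1) shows that every lift of $b$ belongs to $S^2_{i,q}$.
\end{proof}

\subsection{Proof of Theorem A}
We may assume that the rotation by $1$ on $\Zh$ is a factor of $X$. Indeed, we can replace $X$ by a minimal subset of $X\times\Zh$, since pairs in $\RP^{[d]}$ lift and pairs in $\RP_C$ project.

Let $(x,y)\in\RP^{[d]}(X)$. Let $U$ and $V$ be open neighborhoods of $x$ and $y$, and let $\mathcal W$ be a finite cover of $X$ by open sets of diameter less than $\ep$. It suffices to verify the hypothesis of Lemma \ref{lift} for some $W_1,\ldots,W_d\in\mathcal W$.

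Put $Z=X_\infty$ and $z_*=\pi(x)$. Let $\kappa:Z\to\Zh$ be the factor map with $\kappa(z_*)=0$. It is open, and $\kappa(\pi y)=0$. Its fibres are the components of $Z$, because the rotation on the set of components of each $Z_J$ is a factor of $\Zh$. Every point of $Y$ satisfies
\begin{equation}\label{kappa}
\kappa(z_j)=\kappa(z_0)+p_j(\nu),\qquad\kappa(z_j')=\kappa(z_0')+p_j(\nu).
\end{equation}

\medskip
\noindent{\bf Step 1: the target sets.} For $i\in[d]$ and $\lambda\in\{1,2,3\}$, put
$$S_i^\lambda=\prod_qS^\lambda_{i,q},\qquad Z_i^\lambda=\kappa^{-1}(S_i^\lambda).$$
Then $Z_i^1\subset Z_i^2\subset Z_i^3=Z$. For $W\in\mathcal W$ let $O_i^3(W)=W^\flat$. For $\lambda=2$ and then $\lambda=1$, let $O_i^\lambda(W)$ be the interior, relative to $Z_i^\lambda$, of the set
$$\overline{O_i^{\lambda+1}(W)}\cap Z_i^\lambda.$$
If finitely many closed sets cover a space, the union of their interiors is dense. It follows for $\lambda=3,2,1$ in turn that $O_i^\lambda=\bigcup_{W\in\mathcal W}O_i^\lambda(W)$ is open and dense in $Z_i^\lambda$.

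\medskip
\noindent{\bf Step 2: a first configuration.} Let $B$ range over a countable base of $Z$. The map $\kappa:Z_i^1\to S_i^1$ is open, so the set
$$\kappa(B\cap O_i^1)\ \cup\ \big(S_i^1\setminus\overline{\kappa(B)\cap S_i^1}\big)$$
is open and dense in $S_i^1$. The space $R=\prod_qR_q$ is Polish, and $p_i:R\to S_i^1$ is a continuous open surjection. By Baire's theorem there is $\nu\in R$ such that $p_i(\nu)$ lies in the displayed set for all $i$ and $B$. Then $O_i^1$ meets the component $\kappa^{-1}(p_i(\nu))$ in a dense relatively open set.

By Lemma \ref{Y}(2) and (3), there are $W_1,\ldots,W_d\in\mathcal W$ and a point $\omega\in Y$, with last coordinate $\nu$, such that
$$z_0=\pi x,\qquad z_0'=\pi y,\qquad z_i=z_i'\in O_i^1(W_i)\quad(i\in[d]).$$

Call a point of $Y$ {\it good, with levels} $\lambda_1,\ldots,\lambda_d,\lambda_1',\ldots,\lambda_d'$, if
$$z_0\in U^\flat,\quad z_0'\in V^\flat,\quad z_i\in O_i^{\lambda_i}(W_i),\quad z_i'\in O_i^{\lambda_i'}(W_i)\qquad(i\in[d]).$$
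Our goal is a good point with all levels equal to $3$.

\medskip
\noindent{\bf Step 3: a good point with all levels $1$.} Choose a neighborhood $\mathcal U$ of $\omega$ in $Y$ so small that the following holds for its points: if the coordinate $z_i$ or $z_i'$ lies in $Z_i^1$, then it lies in $O^1_i(W_i)$.

By Lemma \ref{Y}(1), the image of $\mathcal U$ under $(z_0,z_0',\nu)$ contains a set $B\times B'\times E$. Here $B$ and $B'$ are neighborhoods of $\pi x$ and $\pi y$, and $E$ consists of all elements of $\Zh$ that agree with $\nu$ on a finite set $P$ of primes. We may assume that $P$ contains all primes up to $q_0$.

Since $\pi x\in\overline{U^\flat}$ and $\pi y\in\overline{V^\flat}$, we can choose $\zeta\in B\cap U^\flat$ and $\zeta'\in B'\cap V^\flat$ so close to $\pi x$ and $\pi y$ that
$$\kappa(\zeta)_q+p_j(\nu_q),\ \ \kappa(\zeta')_q+p_j(\nu_q)\ \in S^1_{j,q}\qquad(j\in[d])$$
for all $q\in P$. By Lemma \ref{arith}(1), we can change $\nu$ outside $P$ to obtain $\tilde\nu\in E$ for which this holds at every prime. Take a point of $\mathcal U$ over $(\zeta,\zeta',\tilde\nu)$. By (\ref{kappa}) it is good, with all levels $1$.

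\medskip
\noindent{\bf Step 4: raising one level.} Let $\omega$ be a good point whose smallest level is less than $3$. By symmetry we may assume that this level is $\lambda_i$. We find a good point in which $\lambda_i$ is increased by one and the other levels are unchanged.

Choose a neighborhood $\mathcal U$ of $\omega$ so small that its points have $z_0\in U^\flat$ and $z_0'\in V^\flat$. We also require that, on $\mathcal U$, the condition $z_j\in Z_j^{\lambda_j}$ implies $z_j\in O_j^{\lambda_j}(W_j)$, and likewise for $z_j'$.

By Lemma \ref{Y}(1) and the openness of $\kappa$, the image of $\mathcal U$ under $(z_i,\kappa(z_0'),\nu)$ contains a set $B\times E$. Here $B$ is a neighborhood of $z_i$, and $E$ consists of all pairs in $\Zh^2$ that agree with $(\kappa(z_0'),\nu)$ on a finite set $P$ of primes. Again we let $P$ contain all primes up to $q_0$.

By construction $z_i\in\overline{O_i^{\lambda_i+1}(W_i)}$. Choose $\zeta\in B\cap O_i^{\lambda_i+1}(W_i)$ so close to $z_i$ that, with $b=\kappa(\zeta)$,
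$$b_q-p_i(\nu_q)+p_j(\nu_q)\in S^{\lambda_j}_{j,q}\qquad(q\in P,\ j\in[d]\setminus\{i\}).$$
This is possible because the sets on the right are open, and for $\zeta=z_i$ the left side equals $\kappa(z_j)_q$.

We define $(c,\tilde\nu)\in E$ by its components at the primes $q\notin P$. Put $c_q=0$, and choose $\tilde\nu_q\in R_q$ such that
$$b_q-p_i(\tilde\nu_q)+p_j(\tilde\nu_q)\in S^{\lambda_i}_{j,q}\qquad(j\in[d]\setminus\{i\}).$$
If $\lambda_i=1$, such a choice exists because $b_q\in S^2_{i,q}$. If $\lambda_i=2$, it exists by Lemma \ref{arith}(2). For these primes we also have $c_q+p_j(\tilde\nu_q)\in S^1_{j,q}$ for all $j\in[d]$.

Take a point of $\mathcal U$ over $(\zeta,c,\tilde\nu)$. Since $\lambda_i$ was the smallest level, (\ref{kappa}) shows that this point has $z_j\in Z_j^{\lambda_j}$ for $j\in[d]\setminus\{i\}$ and $z_j'\in Z_j^{\lambda_j'}$ for $j\in[d]$. By the choice of $\mathcal U$ and $\zeta$, it is good with the required levels.

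\medskip
After $4d$ applications of Step 4 all levels equal $3$. Lemma \ref{lift} now gives $(x,y)\in\RP_C(X)$. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
For $C=\{p,\ldots,dp\}$, taking $n_1=\cdots=n_d=p(n)$ in the definition of $\RP^{[d]}$ shows that $\RP_C\subset\RP^{[d]}$. Together with Theorem A this gives (1). Part (2) follows from Theorems A and \ref{RP}.
\end{proof}

\section{Applications}
We now study the transitivity of $\RP_C$ and the systems with quasi-discrete spectrum.

\subsection{Totally minimal systems}
We use the following theorem of Ouyang, Qiu and Ye \cite{OQY}. If $Z$ is a connected minimal nilsystem and the $p_i\in\Z[n]$ vanish at $0$, then the set
$$N_C(Z)=\overline{\{(T^{p_i(n)}z)_{0\le i\le d}:\ z\in Z,\ n\in\Z\}}=\overline{\varphi(\Z^2)}$$
is connected.

\begin{proof}[Proof of Theorem B(1)]
The system $Z=X_\infty$ is an inverse limit of connected nilsystems $Z_J$, so it is connected.

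Suppose that $(\pi x,\pi y)\in\RP_C(Z)$, and take $U,V,\mathcal W$ as in the proof of Theorem A. The set $\bigcup_{W\in\mathcal W}W^\flat$ is open and dense. By Lemma \ref{Y}(3), the pair $(\pi x,\pi y)$ has a witness with $z_i=z_i'\in W_i^\flat$ for some $W_i\in\mathcal W$. By Lemma \ref{Y}(1), a nearby point of $Y$ has in addition $z_0\in U^\flat$ and $z_0'\in V^\flat$. Lemma \ref{lift} gives $(x,y)\in\RP_C(X)$. Thus $\RP_C(X)$ is the preimage of $\RP_C(Z)$.

The relation $\RP_C(Z)$ is the intersection of the preimages of the relations $\RP_C(Z_J)$. So it is enough to prove that $\RP_C$ is an equivalence relation on a connected minimal nilsystem $Z=\widehat G/\widehat\Gamma$. Let $H=\exp\fh$ and $\widetilde H=\exp\widetilde\fh$, taken in powers of the simply connected group $\widehat G$. Since $N_C(Z)$ is connected, it is a single $H$-orbit.

Choose $Q$ so that the doubled sequence is dense in a single $\widetilde H$-orbit along each coset of $Q\Z^3$. Since $T^Q$ is minimal, this orbit depends only on the residue $r$ of $n$. It therefore contains the diagonal copy of the closure of $\varphi(\Z\times(r+Q\Z))$. By (L3), this closure is all of $N_C(Z)$. So all these orbits contain the base point, and the closure of the doubled sequence is the $\widetilde H$-orbit of the base point.

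The group $\widetilde H\subset H\times H$ contains the diagonal of $H$. Hence
$$\widetilde H=\{(h,hu):\ h\in H,\ u\in M\},\qquad M=\{u:(1,u)\in\widetilde H\}.$$
By (\ref{basic}), both $H$ and $M$ contain the diagonal of $\widehat G$. Therefore
$$L=\{u_0:\ u\in M,\ u_i\in\widehat\Gamma\text{ for all }i\in[d]\}$$
is a subgroup of $\widehat G$ containing $\widehat\Gamma$. The point of the closure given by $(h,hu)$ has equal $i$-th coordinates in its two halves exactly when $u_i\in\widehat\Gamma$. So
$$\RP_C(Z)=\{(g\widehat\Gamma,gl\widehat\Gamma):\ g\in\widehat G,\ l\in L\}.$$
This is the relation of having the same image in $\widehat G/L$, so it is an equivalence relation. The statement about $X/\RP_C(X)$ follows from Corollary \ref{cor}.
\end{proof}

These equivalence relations need not be among the $\RP^{[k]}$. Take $C=\{n,3n\}$ and the map $(x,y)\mapsto(x+\alpha,y+x)$ on $\T^2$, with $\alpha$ irrational. The second coordinates of two orbits differ by a linear function $Q$, and $2Q(0)=3Q(n)-Q(3n)$. This identity and the examples $Q(m)=\frac12+\frac{m}{2n}$ show that the class of $(x,y)$ is $\{(x,y),(x,y+\frac12)\}$.

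\subsection{A non-transitive example}
\begin{proof}[Proof of Theorem B(2)]
Let $S(x_1,\ldots,x_4)=(x_1+\alpha,x_2+x_1,x_3+x_2,x_4+x_3)$ on $\T^4$, with $\alpha$ irrational. On $X=\{0,1,2\}\times\T^4$ define
$$T(0,x)=(1,x),\qquad T(1,x)=(2,x),\qquad T(2,x)=(0,Sx).$$
This is a minimal nilsystem.

For $x,y\in\T^4$, the last coordinate of $S^ty-S^tx$ equals $Q(3t)\bmod1$ for a real polynomial $Q$ of degree at most $3$. We call this function of $t$ the {\it difference} of the pair $((0,x),(0,y))$. Given $x$, every such $Q$ occurs for some $y$. The points $T^s(0,x)$ and $T^s(0,y)$ are close exactly when $Q$ is close to $0$ modulo $1$ at four consecutive multiples of $3$ near $s$.

Put $N=162$. If a polynomial $I$ of degree at most $3$ satisfies $I(3\Z)\subset\Z$, then $NI$ has integer coefficients. Define
$$g=2n,\quad h=2Nn^3,\quad u=n+Nn^3,\quad w=n-Nn^3,\quad v=2n^4,$$
and let $C=\{g,\ h,\ 2u,\ u+v,\ u-v\}$. Note that $g=u+w$, $h=u-w$ and $gh=2Nv$. We show that pairs with difference $t/3-1/9$ or $2t/3-1/9$ lie in $\RP_C$, while pairs with difference $t/3$ do not. Since $\RP_C$ is symmetric, this proves that it is not transitive.

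\medskip
{\it The differences $rt/3-1/9$, for $r=1,2$.} Consider the linear map $\Lambda_n$ that sends a cubic $Q$ to
$$\big(Q^{(j)}(s(n))\big)_{0\le j\le3,\ s\in C\cup\{0\}}\in\R^{24}.$$
A linear functional that vanishes on the image of every $\Lambda_n$ corresponds to a relation
$$\sum_s\phi_s(z)e^{s(n)z}\equiv0\pmod{z^4}.$$
Multiply this by $e^{-uz}$ and take the odd part in $n$. Since $u,w$ are odd and $v$ is even, we get
$$(\phi_{2u}-\phi_0)\sinh(uz)+(\phi_g-\phi_h)\sinh(wz)\equiv0\pmod{z^4}.$$
As $u$ and $w$ are linearly independent, $\phi_{2u}\equiv\phi_0\pmod{z^3}$.

Let $K(m)=\binom{(m+r)/3}{2}$. Let $\mathbf k\in\R^{24}$ have entries $K^{(j)}(0)$ for $s=0$, entries $-K^{(j)}(0)$ for $s=2u$, and zeros elsewhere. Since $K$ is quadratic, every relation annihilates $\mathbf k$.

A character of $(\R/6\Z)^{24}$ that does not come from a relation is non-trivial on the image of $\Lambda_n$ for all large $n$. Hence the Haar measures of the closures of these images converge to the Haar measure of the subtorus cut out by the relations. So there are cubics $Q_n$ with $\Lambda_nQ_n\to\mathbf k$ modulo $6$. By Taylor's formula, for each $m\in\Z$ we have, modulo $1$,
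$$Q_n(m)\to K(m),\qquad Q_n(2u+m)\to-K(m),\qquad Q_n(s+m)\to0\quad(s\in C\setminus\{2u\}).$$
Let $n\to\infty$ with $2n\equiv r\pmod3$. If $3$ divides $2u+m$, then $3$ divides $m+r$, so $K(m)\in\Z$. Thus every pair with difference $K(3t)\equiv rt/3-1/9$ lies in $\RP_C$.

\medskip
{\it The difference $t/3$.} Suppose that such a pair lies in $\RP_C$. Then there are sequences of cubics $Q$ and integers $n$ with the following properties. First, $Q(3t)\to t/3$ modulo $1$ for each $t$. Second, for each $s\in C$ we can write $Q=I_s+E_s$, where $I_s$ has degree at most $3$, $I_s(3\Z)\subset\Z$, and $E_s^{(j)}(s(n))\to0$ for $0\le j\le3$. The cubic coefficients of the $I_s$ lie in $\frac1N\Z$, so they eventually coincide.

Every cubic satisfies
$$Q(m)=Q(m+g)+Q(m+h)-Q(m+2u)+N\big(Q'(m+u+v)-Q'(m+u-v)\big).$$
Put $m=3t$. Since $3$ divides $h$ and the $NI_s$ have integer coefficients, we obtain
$$Q(3t)\equiv I(3t+g)+o(1)\pmod1,\qquad\text{where }I(m)=I_g(m)-I_{2u}(m+h).$$
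The polynomial $I$ has degree at most $2$, and $I(3\Z)\subset\Z$. Let $r\in\{0,1,2\}$ be the residue of $g$ modulo $3$. Expanding in binomial coefficients gives
$$I(3t+g)\equiv k_1\frac r3+k_2\Big(\frac{rt}3+\frac{r(r-3)}{18}\Big)\pmod1$$
for some $k_1,k_2\in\Z$. There are finitely many such functions modulo $1$, so $t/3$ is one of them. Then $r\ne0$, so $r(r-3)/18=-1/9$. Vanishing at $t=0$ forces $3\mid k_2$, and then the function is constant. This is a contradiction.
\end{proof}

\subsection{Quasi-discrete spectrum}
Define power series $E_j$ in $z$, whose coefficients are integral polynomials in $n$ vanishing at $0$, by
$$E_2=1-2(1+z)^n+(1+z)^{2n},\qquad E_{j+1}=E_j-z^{j-1}\big((1+z)^{q_j(n)}-1\big),$$
where $q_j$ is the coefficient of $z^j$ in $E_j$. By induction, $E_j\equiv0\pmod{z^j}$.

We have $q_2=n^2$. For $j\ge3$, the polynomial $q_j$ differs from $-\sum_{l=2}^{j-1}\binom{q_l}{j-l+1}$ by a polynomial of degree at most $j$. By induction the term $l=j-1$ dominates, and $\deg q_j=2^{j-1}$. Put
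$$C_k=\{Mn,\ 2Mn,\ q_2(Mn),\ldots,q_k(Mn)\},$$
where $M$ is the least positive integer that makes all coefficients integers.

\begin{proof}[Proof of Theorem C]
Assume (1). The congruence $E_{k+1}\equiv0$ reads
$$1+z+\cdots+z^{k-1}\equiv2(1+z)^n-(1+z)^{2n}+\sum_{j=2}^kz^{j-1}(1+z)^{q_j(n)}\pmod{z^{k+1}}.$$
The left side is a unit of $\Z[z]/(z^{k+1})$. Substitute $z=T-1$ and replace $n$ by $Mn$. For every $f$ with $(T-1)^{k+1}f=0$, we find that $f(x)$ is an integer combination of the values $f(T^{l+p_i(n)}x)$, with $0\le l\le k$ and $1\le i\le k+1$. The coefficients do not depend on $x$ or $n$.

These functions $f$ separate points. So the projection of the compact set $N_{C_k}(X)$ to its last $k+1$ coordinates is injective, and this is equivalent to (2).

Conversely, assume that this projection is injective. Then $\RP_{C_k}(X)=\Delta$. By Corollary \ref{cor}, $X$ is an inverse limit of connected nilsystems $Z_J$. Put $d=k+1$ and
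$$\fn_J=\fg_J^{(k+1)}+[\fg_J,\fg_J].$$
The polynomials of $C_k$ other than $p_2=2Mn$ have distinct degrees, so they are linearly independent. Apply Proposition \ref{lie}(1) to the index sets $[d]$, $\{2\}$ and $[d]\setminus\{2\}$, and use (\ref{comm}). This gives $(v,0,\ldots,0)\in\fh_J$ for all $v\in\fn_J$.

Hence, for $v\in\varprojlim\fn_J$, the map $\exp v\times\mathrm{id}\times\cdots\times\mathrm{id}$ preserves $N_{C_k}(X)$. By injectivity, $\exp v$ is the identity. Since $\fn_{J+1}$ maps onto $\fn_J$, it follows that every $\fn_J$ is zero. So $\fg_J$ is abelian and $D_J^k=0$.

Thus $Z_J$ is a torus, and $T$ acts on it by an affine map whose linear part $A$ satisfies $(A-1)^k=0$. The characters $f$ of these tori satisfy $(T-1)^{k+1}f=0$, and together they separate the points of $X$.
\end{proof}

\subsection{Questions}
Two matters are left open. First, is $\RP_C(X)$ the preimage of $\RP_C(X_\infty)$ for every minimal system? The proof of Theorem A gives this only for pairs that have witnesses over a large set of $\nu\in\Zh$. Second, for which families $C$ is there a $k$ such that $\RP_C=\RP^{[k]}$ in all minimal systems? Corollary \ref{cor} gives one class of such families, and $\{n,3n\}$ is a family for which there is no such $k$.

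\end{document}
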